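\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
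\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\dv}{div}

\title[The Mellin Transform on an Arbitrary Curve]{The Mellin Transform and Zeta Values on an Arbitrary Curve}
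\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09; Secondary 11M32, 11M38, 11R58}
\keywords{Mellin transform, Hayes modules, Anderson--Thakur polynomials, shtukas, Goss zeta function, multiple zeta values}

\begin{document}

\begin{abstract}
Green expressed Carlitz zeta values as function field Mellin transforms, under a convergence hypothesis. We show that a formula of that shape can hold for only finitely many values. We then extend his transform from points to paths and prove the Mellin formula at every positive integer, on every curve over a finite field, with a place at infinity of any degree. The gamma factor is an explicit factorial ideal, and the special point is explicit and integral. We also prove the formula for multiple zeta values of any depth. Finally, we show that the positive integers are the only exponents at which the Goss zeta function admits a formula of this kind.
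\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Riemann's integral
\[\int_0^\infty \frac{x^{s-1}}{e^x-1}\,dx=\Gamma(s)\zeta(s)\]
obtains the zeta function from the exponential function by a Mellin transform. Green \cite{Gre22} found a counterpart over $A=\F_q[\theta]$. In it, integration is replaced by the map $\delta^M_{1,\bz}$ that evaluates elements of a $t$-motive $M$ at a point $\bz$ of the corresponding $t$-module. Let $M$ be the motive of the $n$th tensor power of the Carlitz module $C$, let $\bz$ be the special point of Anderson and Thakur \cite{AT90}, and put $u=\tilde\pi/(\theta-t)$, where $\tilde\pi$ is the Carlitz period. Then \cite[Cor.~5.11]{Gre22} can be written as
\begin{equation}\label{E:Green}
\delta^M_{1,\bz}\left((t-\theta)^{n-1}\left(\frac{u}{\exp_C(u)}\right)^{n}\right)=\Gamma(n)\zeta_A(n).
\end{equation}
This is derived assuming that the logarithm series converges at $\bz$, as it does for $n\le q$. We will see in Proposition \ref{P:straight} that for $n>q^5$ no point $\bz$ whatsoever satisfies \eqref{E:Green}.

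In this paper we prove a version of \eqref{E:Green} for all $n$ and all curves. We evaluate along a \emph{path} in an Anderson module $E$, by which we mean an $\F_q$-linear morphism $h:\G_a\to E$. Its endpoint is $\bz=h(1)$. An entire section $F$ of the motive of $E$ has an expansion $\widehat F$ in powers of $\tau$, and we set
\[\cM_h(F)(T)=\sum_{d\ge0}c_dT^d,\qquad\text{where}\quad \widehat F\circ h=\sum_{d\geq 0} c_d\tau^d.\]
For the straight path from $0$ to $\bz$, the value at $T=1$ is Green's $\delta^M_{1,\bz}$.

We now state the main theorem. Let $X$ be a smooth, projective, geometrically connected curve over $\F_q$, let $\infty$ be any closed point, and let $A$ be the ring of functions regular away from $\infty$. Let $B$ be the integral closure of $A$ in the narrow Hilbert class field, and let $\rho$ be a Hayes module over $B$. A nonzero ideal $\fa\subset A$ has an Artin symbol $\sigma_\fa$, and it determines an isogeny of $\rho$ with constant term $\psi(\fa)$. For $b\in B$, Anderson's zeta series and the gamma ideal are
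\[\zeta_\rho(b,n;T)=\sum_{\fa}\frac{\sigma_\fa(b)}{\psi(\fa)^n}\,T^{\deg\fa},\qquad
\Gamma(n)=\prod_{\fp}\fp^{\sum_{l\ge1}\lfloor (n-1)/q^{l\deg\fp}\rfloor}.\]
Section \ref{S:Mellin} defines an $n$th tensor power $E_n$ of $\rho$, together with analogues $u$ and $x$ of $\tilde\pi/(\theta-t)$ and $t-\theta$.

\begin{theorem}\label{T:main}
Let $X$ and $\infty$ be arbitrary, let $n\ge1$, and let $b\in\Gamma(n)B$. There is a unique path $h$ in $E_n$ such that
\[\cM_h\left(x^{n-1}\left(\frac{u}{\exp_\rho(u)}\right)^n\right)(T)=\zeta_\rho(b,n;T).\]
This path, and hence its endpoint $\bz$, is defined over $B$.
\end{theorem}

The path is given by an explicit residue formula. If $A=\F_q[\theta]$ and $b$ is the monic generator of $\Gamma(n)$, it ends at the point of Anderson and Thakur. If moreover $n\le q^2$ it is straight, and setting $T=1$ gives \eqref{E:Green}. Theorem \ref{T:MZV} proves the same formula, with the same integrand, for all multiple zeta values of weight $n$ on $X$; the case of $\zeta_A(1,3)$ over $\F_2[\theta]$ is considered in \cite[Ex.~5.15]{Gre22}. We also deduce that $\zeta_\rho(b,n;1)$ is a coordinate of a logarithm of the integral point $\bz$ (Corollary \ref{C:AT}). This is the theorem of Anderson and Thakur, including its gamma factor, on an arbitrary curve.

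Green points out that his formula concerns integers, whereas the classical one has a continuous variable. One would like to reach the whole Goss zeta function $\zeta_A(s;T)=\sum_\fa\langle\fa\rangle^{-s}T^{\deg\fa}$, where $s\in\Z_p$. The integrand has to be restricted, since every series in $\tau$ is the expansion of some entire section. We call $F$ \emph{logarithmic} if $\widehat F$ is a linear combination of the coordinates of $\Log_E$. The integrands in \eqref{E:Green} and Theorem \ref{T:main} have this property. Within this class our range of exponents cannot be enlarged.

\begin{theorem}\label{T:range}
For $s\in\Z_p$ the following are equivalent.
\begin{enumerate}
\item There are an abelian Anderson $A$-module over $\C_\infty$, a path $h$, a logarithmic integrand $F$ and $c\in\C_\infty^\times$ with $\cM_h(F)(T)=\zeta_A(s;cT)$.
\item The exponent $s$ is a positive integer.
\end{enumerate}
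\end{theorem}

We briefly compare these results with earlier work. Gezmi\c{s} and Green \cite{GG24,GG26a,GG26b} have extended the Mellin formula to logarithms of abelian uniformizable $t$-modules and, up to a factor in $\F_q(\theta)^\times$, to $L$-values of Drinfeld modules. Their coefficient ring is $\F_q[\theta]$. On other curves, the case $n=1$ of Theorem \ref{T:main} is a form of Anderson's log-algebraicity theorem (\cite{And94,And96}; see also \cite{ANT17a}). For $n>1$, zeta values of elliptic curves were related to logarithms in \cite{Gre19}. For general $A$, the class formula methods of Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT20,ANT22} lead to such relations up to an algebraic factor which they do not make explicit.

The main work here is to construct Anderson--Thakur polynomials on $X$, with control of all denominators. Over $\F_q[\theta]$ they come from a closed formula of Carlitz. We use instead one differential attached to a pair of independent Hayes modules. The idea of interpolating along Frobenius graphs by means of rank one shtukas and Drinfeld's vanishing lemma is Anderson's \cite{And94,And07}. The difficulty is that the differential has poles along the graphs belonging to ideals of small degree. Proposition \ref{P:key} shows that its residues are nevertheless regular there, and estimates them closely enough to give both the zeta values and the field of definition of the path.

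Section \ref{S:Review} reviews Hayes modules. Section \ref{S:Mellin} defines the transform and the integrand. Section \ref{S:AT} constructs the Anderson--Thakur sections, and Section \ref{S:Formulas} proves the Mellin formulas. Theorem \ref{T:range} is proved in Section \ref{S:Range}.

\section{Review of Hayes Modules and Their Motives}\label{S:Review}

In this section we fix notation and recall the results of Hayes and Drinfeld that we need. Let $p$ be the characteristic, $g$ the genus of $X$ and $d_\infty$ the degree of $\infty$. Put
\[\gamma=g+d_\infty-1,\qquad U=\Spec A.\]
Let $K$ be the function field of $X$, and let $\Kb\subset\C_\infty$ be its algebraic closure inside a completed algebraic closure of $K_\infty$. Degrees are taken over $\F_q$. Fix a sign function $\sgn$, a uniformizer $\pi\in K$ at $\infty$ of sign $1$, and $t\in A$ with $K/\F_q(t)$ finite separable. We write $\theta$ for $t$ viewed as a scalar in $\C_\infty$. The canonical sheaf of $X$, its pullbacks and its module of sections on $U$ are all denoted by $\Omega$.

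For an $\F_q$-scheme $S$ put $X_S=X\times S$. The $i$th twist of an object on $X_S$, written with a superscript $(i)$, is its pullback under the $q^i$-power Frobenius of $S$. We identify points of $X(S)$ with their graphs, which are divisors on $X_S$. A rational section on $X_S$ is a section defined off a relative divisor. Over an $A$-algebra, $\Xi$ is the tautological point of $U$ and $J$ is its ideal.

The following facts are in \cite{Hay92} and \cite[Ch.~7]{Gos96}. The narrow Hilbert class field $K^+\subset\Kb$ is unramified over $U$. The Artin map identifies $G=\Gal(K^+/K)$ with the group of fractional ideals modulo those generated by elements of sign $1$. There is a rank one Drinfeld module $\rho:A\to B[\tau]$ such that $\rho_a$ is monic when $\sgn(a)=1$. Its conjugates $\rho^\sigma$, for $\sigma\in G$, are distinct. The monic isogenies with source $\rho$ correspond bijectively to the nonzero ideals $\fa$, and
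\[\rho_\fa:\rho\longrightarrow\rho^{\sigma_\fa},\qquad \deg_\tau\rho_\fa=\deg\fa.\]
We write $\partial$ for the constant term, which is injective on $\Hom(\rho,\rho^\sigma)$, and put $\psi(\fa)=\partial\rho_\fa$. Then $\psi(a\fa)=a\psi(\fa)$ if $\sgn(a)=1$. In particular $|\psi(\fa)|\to\infty$ as $\deg\fa\to\infty$.

\begin{definition}
For $j\ge0$ let $\fD_j=\prod_{0\le i<j}(a^{q^j}-a^{q^i}:a\in A)$, an ideal of $A$.
\end{definition}

The elements $a^{q^l}-a$ generate the product of the primes of degree dividing $l$. Hence $\fp$ has exponent $\sum_{l\ge1}\lfloor q^j/q^{l\deg\fp}\rfloor$ in $\fD_j$, and therefore
\begin{equation}\label{E:gamma}
\prod_j\fD_j^{m_j}\ \text{ divides }\ \Gamma(n)\qquad\text{whenever}\quad\sum_jm_jq^j=n-1.
\end{equation}
Equality holds when the $m_j$ are the base $q$ digits of $n-1$. So for $A=\F_q[\theta]$ the ideal $\Gamma(n)$ is generated by the Carlitz gamma value.

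Put $Y=\Spec B$. For $y\in Y(S)$ let $\bar y\in U(S)$ be its image. Let $\xi\in Y(B)$ be the tautological point and $\xi^\sigma$ the point given by $\sigma\in G$. All the $\xi^\sigma$ lie over $\Xi$. The motive of $\rho$ is the invertible $A\otimes B$-module $M=B[\tau]$, where $a\in A$ acts by right multiplication by $\rho_a$. By Drinfeld's correspondence (\cite{Dri77}, \cite[\S3]{BS97}), $M$ extends to a chain of line bundles $\cF_i$ on $X_Y$, for $i\in\Z$, with the following properties, which are stable under base change.
\begin{enumerate}
\item We have $\cF_i=\cF_{i-1}(\infty_i)$ for points $\infty_i\in X(Y)$ with $\infty_{i+1}=\infty_i^{(1)}$ and $\infty_1+\dots+\infty_{d_\infty}=\infty\times Y$.
\item The global sections of $\cF_i$ are the elements of $M$ of degree at most $i$ in $\tau$. For $i\ge0$ the class $e_i$ of $\tau^i$ generates $\cF_i/\cF_{i-1}$.
\item Left multiplication by $\tau$ induces an isomorphism
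\begin{equation}\label{E:shtuka}
\cF_i^{(1)}=\cF_{i+1}(-\Xi).
\end{equation}
\end{enumerate}
We treat \eqref{E:shtuka} as an identification. Thus $M^{(1)}=JM$, and $1\in M$ generates $M$ along $\Xi$. For a rational section $v$ of a tensor product of powers of $M$ and line bundles from $U$, we write $\tau v$ for $v^{(1)}$ read through this identification. Since $\rho_a$ is monic for $\sgn(a)=1$, we have $e_i=\pi e_{i+d_\infty}$. We use this to define $e_i$ for $i<0$, so that $\tau e_i=e_{i+1}$ for all $i$. Pullbacks along $y\in Y(S)$ are written $M_y$, $\cF_{i,y}$ and $\infty_i(y)$. Note that $\cF_{i,y^{(1)}}=\cF_{i,y}^{(1)}$.

\begin{definition}
Let $y,y'\in Y(S)$ and $i\in\Z$. The triple $(y,y',i)$ is \emph{aligned} if $\infty_0(y)=\infty_i(y')$. In that case
\[\cE(y,y',i)=\mathcal{H}om(\cF_{l,y},\cF_{l+i,y'})\]
is a line bundle of degree $i$ which does not depend on $l$. Its restriction to $\infty\times S$ has a generator $\be$, which sends $e_l$ to $e_{l+i}$ for every $l$.
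\end{definition}

From \eqref{E:shtuka} we get an identification which respects $\be$,
\begin{equation}\label{E:Etwist}
\cE(y,y',i)^{(1)}=\cE(y,y',i)(\bar y-\bar y').
\end{equation}
For $\sigma\in G$ and $d\in\Z$, let $I(\sigma,d)$ be the set of ideals $\fa\subset A$ of degree $d$ with $\sigma_\fa=\sigma$.

\begin{lemma}\label{L:isogeny}
If $(\xi^\sigma,\xi,d)$ is not aligned, then $I(\sigma,d)$ is empty. If it is aligned, then over $K^+$ the bundle $\cE(\xi^\sigma,\xi,d)$ and its generator $\be$ come from a line bundle $\cL$ on $X$ and a generator of $\cL|_\infty$, in such a way that $\tau$ becomes twisting. Moreover $H^0(U,\cL)=\Hom(\rho,\rho^\sigma)$ and
\[\{a\in H^0(X,\cL):a|_\infty=\be\}=\{\rho_\fa:\fa\in I(\sigma,d)\}.\]
\end{lemma}

\begin{proof}
The homomorphisms $M_{\xi^\sigma}\to M_\xi$ commuting with $\tau$ are the maps $m\mapsto ma$ with $a\in\Hom(\rho,\rho^\sigma)$. Such a map sends each $\cF_{l,\xi^\sigma}$ into $\cF_{l+d,\xi}$ exactly when $\deg_\tau a\le d$. It then sends $e_l$ to $c^{q^l}e_{l+d}$, where $c$ is the coefficient of $\tau^d$ in $a$. If $c\ne0$, comparing supports shows that the triple is aligned.

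Now suppose it is aligned, and choose an isogeny $a_0:\rho\to\rho^\sigma$. By \eqref{E:Etwist}, the divisor of $a_0$ as a rational section of $\cE(\xi^\sigma,\xi,d)$ is invariant under twisting, so it comes from $X$. Take $\cL=\cO_X(\dv a_0)$. Its sections are the $\tau$-invariant sections, and $\be$ is $\tau$-invariant. The remaining claims follow from the first paragraph.
\end{proof}

\section{The Mellin Transform Along a Path}\label{S:Mellin}

The aim of this section is to define the transform and the integrand, and to compute the transform by residues. An entire section always means a rigid analytic section on all of $U_{\C_\infty}$.

Let $(E,\phi)$ be an abelian Anderson $A$-module over $\C_\infty$ with motive $M_E=\Hom(E,\G_a)$. If $J^wM_E\subset\tau M_E$, then by induction
\begin{equation}\label{E:jets}
(JJ^{(1)}\cdots J^{(k-1)})^wM_E\subset\tau^kM_E.
\end{equation}
So an entire section $F$ of $M_E$ has a class in $M_E/\tau^kM_E$, determined by its Taylor expansions at $\Xi,\dots,\Xi^{(k-1)}$. These classes define
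\[\widehat F\in\varprojlim M_E/\tau^kM_E\cong\Mat_{1\times\dim E}(\C_\infty[[\tau]]).\]

\begin{definition}
A \emph{path} in $E$ is an $\F_q$-linear morphism $h:\G_a\to E$, or equivalently a $\C_\infty[\tau]$-linear map $M_E\to\C_\infty[\tau]$, $m\mapsto m\circ h$. If $\widehat F\circ h=\sum c_d\tau^d$, we put $\cM_h(F)(T)=\sum c_dT^d$. We call $F$ \emph{logarithmic} if $\widehat F=\lambda\circ\Log_E$ for a linear form $\lambda$ on $\Lie E$.
\end{definition}

\begin{remark}
Once coordinates on $E$ are fixed, the straight path to $\bz$ is $h(c)=c\bz$. For it $\cM_h(F)(1)=\widehat F(\bz)$, which is the extension of $\delta^M_{1,\bz}$ to infinite series used in \cite{Gre22}. Other paths to $\bz$ group the terms of this series differently, as in Anderson's log-algebraicity identities \cite{And94}.
\end{remark}

For $n\ge1$ define invertible $A\otimes B$-modules
\[M_n=M^{\otimes n}\otimes\Omega^{\otimes(1-n)},\qquad N=\Omega\otimes(M^{(1)})^{-1},\qquad N_n=N^{\otimes n}.\]
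The factor $\Omega^{\otimes(1-n)}$ changes the usual tensor power by an isogeny, and it is trivial for $\F_q[\theta]$. It gives us products $N_s\times M_n\to J^{-s}M_{n-s}$ for $s<n$, and a pairing
\[\langle\ ,\ \rangle:M_n\times N_n\to J^{-n}\Omega,\qquad\langle\tau m,\tau v\rangle=\langle m,v\rangle^{(1)}.\]
The next definition is modeled on the motives attached to multiple zeta values over $\F_q[\theta]$ in \cite{AT09,CM21,GND}.

\begin{definition}\label{D:MH}
Let $R$ be a ring with $B\subset R\subset\C_\infty$. Let $s_1,\dots,s_r$ be positive integers, and put $w_i=s_1+\dots+s_i$ and $w=w_r$. Given $\bH=(H_1,\dots,H_r)$ with $H_i\in N_{s_i}\otimes_BR$, let $M_\bH=\bigoplus_iM_{w_i}\otimes_BR$, with $\tau$ acting by
\[(\tau_\bH m)_i=\sum_{l=i}^r(-1)^{l-i}H_{i+1}\cdots H_l\,\tau(m_l).\]
For $d\ge0$ let $v(d)$ be the rational section of $\bigoplus_iN_{w_i}$ with components
\[v(d)_i=\sum_{d=d_1>\dots>d_i\ge0}\tau^{d_1}(H_1)\cdots\tau^{d_i}(H_i).\]
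\end{definition}

We write $\Res$ for the sum of the residues at all points of $U_{\C_\infty}$. The use of residues below follows \cite[Thm.~2.5.13]{HJ20} and Anderson's formula in \cite[Prop.~0.3.8]{Tha93}.

\begin{proposition}\label{P:path}
The module $M_\bH\otimes_R\C_\infty$ is the motive of an abelian Anderson $A$-module $E_\bH$ of dimension $w_1+\dots+w_r$. The rule
\[m\circ h_\bH=\sum_{d\ge0}\Res\langle m,v(d)\rangle\,\tau^d\]
defines a path $h_\bH$ in $E_\bH$, and $m\circ h_\bH\in R[\tau]$ for $m\in M_\bH$. For every entire section $F$,
\begin{equation}\label{E:residue}
\cM_{h_\bH}(F)(T)=\sum_{d\ge0}\Res\langle F,v(d)\rangle\,T^d.
\end{equation}
\end{proposition}

\begin{proof}
We work over $\C_\infty$. By \eqref{E:shtuka}, at each point above $\infty$ the operator $\tau^{d_\infty}$ lowers the order of a rational section of $M_n$ by exactly $n$, and raises that of a rational section of $N_n$ by $n$. By Riemann--Roch, every element of $M_n$ with a sufficiently large pole along $\infty$ is therefore congruent modulo $\tau^{d_\infty}M_n$ to one with a smaller pole. So $M_n$ is finitely generated over $\C_\infty[\tau]$, and so is the successive extension $M_\bH$. As $M_\bH$ is also finite free over $\C_\infty[t]$, it is free over $\C_\infty[\tau]$ by \cite[Lem.~1.4.5]{And86}. The triangular shape of $\tau_\bH$ gives $\tau_\bH M_\bH=\bigoplus J^{w_i}M_{w_i}$, and the first claim follows.

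On rational sections of $\bigoplus N_{w_i}$ put $(\tau_\bH v)_i=\tau(v_i)+H_i\tau(v_{i-1})$, where $v_0=0$. Direct calculation gives
\begin{equation}\label{E:adjoint}
\langle\tau_\bH m,\tau_\bH v\rangle=\langle m,v\rangle^{(1)},\qquad v(d)=\tau_\bH^d(H_1,0,\dots,0).
\end{equation}
Let $c_d(m)=\Res\langle m,v(d)\rangle$. Then $c_{d+1}(\tau_\bH m)=c_d(m)^q$. Also $c_0(\tau_\bH m)=0$, because $\langle\tau_\bH m,v(0)\rangle$ is regular on $U$. Hence the rule is $\C_\infty[\tau]$-linear. The order of $v(d)$ along $\infty$ tends to infinity with $d$, so $c_d(m)=0$ for large $d$ by the residue theorem. Thus $h_\bH$ is a path.

If $m\in M_\bH$, then $\Delta\langle m,v(d)\rangle\in\Omega\otimes R$ for $\Delta=\prod_{i=0}^d(t-\theta^{q^i})^w$. Taking the trace to the $t$-line, $c_d(m)$ becomes the sum of the finite residues of an element of $\Delta^{-1}R[t]\,dt$. This lies in $R$ because $\Delta$ is monic.

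Finally, the poles of $v(d)$ on $U$ are among $\Xi,\dots,\Xi^{(d)}$. The coefficient of $T^d$ on each side of \eqref{E:residue} is unchanged if we replace $F$ by an algebraic section agreeing with it to high order at these points. For algebraic sections \eqref{E:residue} holds by definition.
\end{proof}

For $r=1$ the module $E_\bH$ has motive $M_n$, and we call it $E_n$. A path $h$ or a point $\bz$ is said to be \emph{defined over $R$} if $m\circ h\in R[\tau]$, respectively $m(\bz)\in R$, for all $m\in M_\bH$.

We turn to the integrand. Let $\Lambda=\ker\exp_\rho$ and $\Lambda^*=\Hom_A(\Lambda,\Omega)$. Working over $A\otimes A$, where $J$ is the ideal of the diagonal, we have
\[J^{-1}(\Lambda^*\otimes_{\F_q}\Lambda)/(\Lambda^*\otimes_{\F_q}\Lambda)\cong\Omega^{-1}\otimes_A\Lambda^*\otimes_A\Lambda\cong A.\]

\begin{definition}
Choose $u\in J^{-1}(\Lambda^*\otimes_{\F_q}\Lambda)$ whose class generates this quotient. Through $\Lambda\subset\C_\infty$, it is a rational section of $\Lambda^*$ on $U_{\C_\infty}$ whose only pole is a simple one at $\Xi$. If $\exp_\rho=\sum Q_i\tau^i$, put
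\[\omega=\exp_\rho(u)=\sum_{i\ge0}Q_iu^{(i)}.\]
Choose $x\in J\otimes\Omega^{-1}$ lifting $1\in(J/J^2)\otimes\Omega^{-1}$. We regard the function $u/\exp_\rho(u)$ as a section of $M$ by multiplying it by $1\in M$, and define a section of $M_n$ by
\[F_n=x^{n-1}\left(\frac{u}{\exp_\rho(u)}\right)^n.\]
We also view $F_w$ as a section of $M_\bH$, placed in the last summand.
\end{definition}

Since $(t-\theta)u\in\Lambda^*\otimes\Lambda$ and $\exp_\rho$ is entire, $\omega$ is meromorphic, with at most simple poles at the $\Xi^{(i)}$, $i\ge0$, and no others. For $a\in A$ the element $(a\otimes1-1\otimes a)u$ lies in $\Lambda^*\otimes\Lambda$ and is killed by $\exp_\rho$. Hence $a\omega=\rho_a(\omega)$. It follows that $m\mapsto m(\omega)$ is a $\tau$-invariant meromorphic section $\bom$ of $\Lambda^*\otimes M^{-1}$, and that $F_1=u/\bom$. Thus $\omega$ is a special function of the kind studied in \cite{ANT17b,GM21,HYY26}. We include a proof of the fact about it that we use.

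\begin{lemma}\label{L:omega}
The divisor of $\bom$ is $-\sum_{i\ge0}\Xi^{(i)}$. The section $F_n$ is entire, vanishes to order at least $n$ at $\Xi^{(i)}$ for $i\ge1$, and is congruent to $x^{n-1}$ modulo $J^n$.
\end{lemma}

\begin{proof}
The divisor $V=\dv\bom+\sum_{i\ge0}\Xi^{(i)}$ is effective. From $\tau\bom=\bom$ we get $(\dv\bom)^{(1)}=\dv\bom+\Xi$, so $V^{(1)}=V$. The negative twists of a point stay in a bounded set, and such a set contains only finitely many points of $V$. So all points of $V$ are defined over $\overline{\F}_q$. If $V\ne0$, it follows that $\omega$ vanishes modulo some prime $\fp$ of $A$. Then the image of $u$ in $(\Lambda^*/\fp\Lambda^*)\otimes\C_\infty$ is killed by $1\otimes\exp_\rho$, so it lies in $(\Lambda^*/\fp\Lambda^*)\otimes\Lambda$. But by the choice of $u$, its restriction to $\Spec(A/\fp\otimes A)$ has a pole where this curve meets the diagonal. Hence $V=0$. The claims about $F_n$ follow, since $u/\exp_\rho(u)$ takes the value $1$ at $\Xi$.
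\end{proof}

The following extends \cite[Thm.~5.10]{Gre22} to our modules; compare \cite{GG26a} for $t$-modules.

\begin{proposition}\label{P:log}
On $E_\bH$ we have $\widehat{F_w}=\lambda\circ\Log_{E_\bH}$, where $\lambda\ne0$ is the class of $(0,\dots,0,x^{w-1})$ in $M_\bH/\tau_\bH M_\bH=(\Lie E_\bH)^\vee$. Moreover $\widehat{F_w}\circ\phi_a=a\widehat{F_w}$ for $a\in A$.
\end{proposition}

\begin{proof}
The sections in $JF_w$ vanish to order at least $w$ at every $\Xi^{(i)}$, $i\ge0$. By \eqref{E:jets} their expansions are zero, which is the second claim. Write $\widehat{F_w}\circ\Exp_{E_\bH}=\sum\lambda_i\tau^i$. Then $\lambda_i\,d[t]^{(i)}=\theta\lambda_i$, where $d[t]$ is the constant term of $\phi_t$. The only eigenvalue of $d[t]^{(i)}$ is $\theta^{q^i}$, so $\lambda_i=0$ for $i\ge1$. Lemma \ref{L:omega} gives $\lambda_0=\lambda$.
\end{proof}

\section{Anderson--Thakur Sections on an Arbitrary Curve}\label{S:AT}

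In this section we construct elements of $N_n$ whose twists interpolate the power sums
\[S_d(b,n)=\sum_{\deg\fa=d}\frac{\sigma_\fa(b)}{\psi(\fa)^n}\qquad(d\ge0).\]
Let $B'=B^{1/q^{\gamma-1}}$ if $\gamma\ge2$, and $B'=B$ otherwise. The smooth surface $\Sigma=\Spec(B\otimes_{\F_q}B')$ has three maps to $Y$ that we use,
\[y_1:b\mapsto b\otimes1,\qquad\xi:b\mapsto1\otimes b,\qquad y_2=\xi^{(1-\gamma)}:b\mapsto1\otimes b^{q^{1-\gamma}}.\]
Let $\Sigma^\circ$ be the union of the connected components on which $(y_1,y_2,\gamma-1)$ is aligned. On $X_{\Sigma^\circ}$ put
\[\cD=\Omega\otimes\cE(y_1,y_2,\gamma-1)^{-1}(\infty).\]
This line bundle has degree $g$, so its fibers have Euler characteristic $1$. For a section $\eta$ of $\cD$ defined near $\infty$, let $\res(\eta)$ be minus the sum of the residues of $\eta(\be)$ at the points above $\infty$. Call a point of $\Sigma$ \emph{resonant} if $\bar y_2=\bar y_1^{(k)}$ for some $k\in\Z$ over an algebraic closure of its residue field.

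The next lemma is a variant of Drinfeld's vanishing lemma, with the same proof (compare \cite[\S5.2]{And07}).

\begin{lemma}\label{L:vanishing}
At a geometric point $\Spec L\to\Sigma^\circ$ which is not resonant, the map $\res:H^0(X_L,\cD)\to L$ is bijective and $H^1(X_L,\cD)=0$.
\end{lemma}

\begin{proof}
It suffices to prove injectivity. Suppose $\eta\ne0$ and $\res(\eta)=0$. By \eqref{E:Etwist} we have $\cD^{(1)}=\cD(\bar y_2-\bar y_1)$ and $\res(\tau\eta)=\res(\eta)^q$. So $\eta,\tau\eta,\dots,\tau^l\eta$ lie in the kernel of $\res$ on $H^0(\cD(\bar y_2+\dots+\bar y_2^{(l-1)}))$. For large $l$ this kernel has dimension $l$ by Riemann--Roch. The $\tau^i\eta$ are thus dependent, and they span a finite-dimensional space on which $\tau$ is injective. By Lang's theorem it contains a nonzero $\tau$-invariant element. The divisor $V$ of that element satisfies $V^{(1)}-V=\bar y_2-\bar y_1$. Summing multiplicities over the orbit of $\bar y_1$ under twisting gives $0=-1$, a contradiction.
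\end{proof}

By cohomology and base change, over the local ring of any point of $\Sigma^\circ$ which is not resonant there is a unique section $\eta$ of $\cD$ with $\res(\eta)=1$. This applies in particular at the generic points, and the resulting sections agree.

On $U_{\Sigma^\circ}$ we have $\cD=\Omega\otimes M_{y_1}\otimes M_{y_2}^{-1}$. Put $\cG=\Omega\otimes M_{y_1}\otimes M_{\xi^{(1)}}^{-1}$. Since $\xi^{(1)}=y_2^{(\gamma)}$, equation \eqref{E:shtuka} gives
\begin{equation}\label{E:Gj}
\cG^{(j)}=\cD\Big(\sum_{0\le i<j+\gamma}\bar y_2^{(i)}-\sum_{0\le i<j}\bar y_1^{(i)}\Big)\qquad(j\ge0).
\end{equation}
Let $\cP$ be the pullback of $N$ along $(\bar y_1,\xi):\Sigma\to U\times Y$. Trivializing $M_{y_1}$ along $\bar y_1$ by $1$, we have $\cG|_{\bar y_1}=\cP$. Twisting gives $\cG^{(j)}|_{\bar y_1^{(j)}}=\cP^{\otimes q^j}$.

\begin{definition}\label{D:AT}
View $\eta$ as a rational section of $\cG^{(j)}$ by \eqref{E:Gj}, and let $\Theta_j$ be its restriction to $\bar y_1^{(j)}$. This is a rational section of $\cP^{\otimes q^j}$ on $\Sigma^\circ$, which we extend by zero to $\Sigma$. Define rational sections $\cH_n$ of $\cP^{\otimes n}$ by
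\[\sum_{n\ge1}\cH_nZ^{n-1}=\frac{\Theta_0}{1-\sum_{j\ge0}\Theta_jZ^{q^j}}.\]
For $b\in B$ put $H_{n,b}=\Tr\big((b\otimes1)\cH_n\big)$, where $\Tr$ is the trace for the \'etale $G$-cover $\Sigma\to U_{B'}$. This is a rational section of $N_n\otimes_BB'$.
\end{definition}

To study these sections at resonant points we deform $y_1$. Let $O=\Kb[[\eps]]$, with valuation $\ord$. Let $\jmath:K^+\to K^+[[\eps]]$ be the unique $\F_q$-algebra homomorphism which is the identity modulo $\eps$ and has $\jmath(\theta)=\theta+\eps$. The maps $\jmath$ and $\jmath\circ\sigma$ define points $y$ and $y^\sigma$ of $Y(O)$, all lying over one point $P\in U(O)$. Pullback along $P$ identifies the completed local ring of $U_{\Kb}$ at $\Xi$ with $O$.

Over $O_\mu=O/\eps^{q^\mu}O$ we have $y^{(\mu)}=\xi^{(\mu)}$. So \eqref{E:shtuka} gives on $X_{O_\mu}$
\begin{equation}\label{E:compare}
\cF_{i,\xi}\Big(-\sum_{0\le l<\mu}\Xi^{(l)}\Big)=\cF_{i-\mu,\,y^{(\mu)}}=\cF_{i,y}\Big(-\sum_{0\le l<\mu}P^{(l)}\Big).
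\end{equation}
These identifications are composites of powers of $\tau$ and their inverses. They therefore commute with $\tau$, respect the $e_i$, are compatible as $\mu$ varies, and are defined over $K^+[[\eps]]$. Near $\Xi$ they give $N=\Omega\otimes M_y^{-1}(P)$. Evaluating at $1\in M_y$, taking the residue along $P$ and letting $\mu\to\infty$, we get an isomorphism
\[\kappa:P^*N\longrightarrow O\]
defined over $K^+[[\eps]]$. Modulo $\eps$ it is $v\mapsto\Res_\Xi\langle1,v\rangle$. We write $\kappa$ for its tensor powers too.

For $\sigma\in G$ and $d\in\Z$ let $\iota_{\sigma,d}:\Spec O\to\Sigma$ be given by $b\otimes b'\mapsto\jmath(\sigma b)\,b'^{\,q^d}$. It sends the generic point to a generic point, so rational sections can be pulled back. We have $\iota_{\sigma,d}^*\cP=P^*(\Omega\otimes M^{-1}_{\xi^{(d+1)}})$, and by \eqref{E:shtuka}
\begin{equation}\label{E:iotaP}
\iota_{\sigma,d}^*\cP=P^*N\quad(d\ge0),\qquad\iota_{\sigma,d}^*\cP=\eps P^*N\quad(d<0).
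\end{equation}

\begin{proposition}\label{P:key}
Let $\sigma\in G$ and $d\in\Z$. Put $D=\#I(\sigma,d)$ and $c_j=\kappa(\iota_{\sigma,d}^*\Theta_j)\in\Kb((\eps))$. Then
\begin{enumerate}
\item $\ord c_j\ge\max(0,q^j-D)$ for all $j\ge0$;
\item $\sum_{j\ge0}c_j\,\jmath(\psi(\fa))^{q^j}=1$ for all $\fa\in I(\sigma,d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=d+1-\gamma$. After pullback, $y_1=y^\sigma$ and $y_2=\xi^{(k)}$. So $\iota_{\sigma,d}$ lands in $\Sigma^\circ$ exactly when $(\xi^\sigma,\xi,d)$ is aligned. If it is not, then all $c_j$ vanish and $D=0$. We assume that it is, and take $\cL$ from Lemma \ref{L:isogeny}.

\emph{Step 1: two Riemann--Roch spaces.} Define $\F_q$-vector spaces
\begin{align*}
W&=\{a\in H^0(X,\cL):a|_\infty\in\F_q\be\},\\
W'&=\{\nu\in H^0(X,\Omega\otimes\cL^{-1}(\infty)):\res(\nu)=0\}.
\end{align*}
Write $a|_\infty=\lc(a)\be$ for $a\in W$, and let $\ell=\dim W$. By Lemma \ref{L:isogeny}, either $\lc\ne0$ and $D=q^{\ell-1}$, or $\lc=0$ and $D=0$. Riemann--Roch gives
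\[h^0(\cL(-\infty))-h^0(\Omega\otimes\cL^{-1}(\infty))=k-1.\]
By Serre duality, $\be$ lifts to $H^0(X,\cL)$ exactly when $\res$ vanishes on $H^0(X,\Omega\otimes\cL^{-1}(\infty))$. In either case we find
\begin{equation}\label{E:RR}
\dim W'=\ell-k,\qquad\text{and in particular}\quad\ell\ge\max(k,0).
\end{equation}

\emph{Step 2: the residues.} Choose $\alpha\in\Z$ so that $\nu=\eps^\alpha\eta$ lies in $H^0(X_O,\cD)$ and has nonzero reduction $\bar\nu$ modulo $\eps$. Then $\alpha\ge0$, because $\eps^\alpha=\res(\nu)\in O$. Put $r_j=\eps^\alpha c_j$. Base change along $\jmath$ gives $\cE(y^\sigma,y,d)=\cL$. With \eqref{E:shtuka} and \eqref{E:compare} we obtain, over $O_\mu$ for all large $\mu$,
\begin{equation}\label{E:Dlocal}
\cD=\Omega\otimes\cL^{-1}\Big(\infty+\sum_{0\le i<\mu}P^{(i)}-\sum_{k\le i<\mu}\Xi^{(i)}\Big).
\end{equation}

Let $a\in\Hom(\rho,\rho^\sigma)$. Along $P$ it sends $1\in M_{y^\sigma}$ to $\jmath(\partial a)\cdot1\in M_y$. So for a local generator $v$ of $\cG$ near $P$, the differential $v(a)$ has at most a simple pole along $P$, with residue $\kappa(v|_P)\jmath(\partial a)$. By \eqref{E:Gj}, $\nu$ is a regular multiple of $v^{(j)}$ near $P^{(j)}$. Twisting $j$ times, and using that $a$ is $\tau$-invariant, we see that $r_j\in O$ and that in $O_\mu$
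\[\Res_{P^{(j)}}\nu(a)=r_j\,\jmath(\partial a)^{q^j}.\]
The residue theorem on $X_{O_\mu}$, for all $\mu$, now gives
\begin{equation}\label{E:restheorem}
\sum_{j\ge0}r_j\,\jmath(\partial a)^{q^j}=\eps^\alpha\lc(a)\qquad(a\in W).
\end{equation}

For $j\ge\max(k,0)$, the bundle \eqref{E:Dlocal} is generated near $\Xi^{(j)}$ by a generator of $\cL^{-1}$ times
\[\frac{t-\theta^{q^j}}{t-\theta^{q^j}-\eps^{q^j}}\,dt,\]
whose residue is $\eps^{q^j}$. Hence for these $j$
\begin{equation}\label{E:large j}
\ord r_j\ge q^j,\quad\text{with strict inequality only if $\bar\nu$ vanishes at $\Xi^{(j)}$.}
\end{equation}
This applies to all $j\ge\ell$. If $a_1,\dots,a_\ell$ is a basis of $W$, the matrix $(\jmath(\partial a_i)^{q^j})_{0\le j<\ell}$ is invertible over $O$, because its determinant reduces to a nonzero Moore determinant. Solving \eqref{E:restheorem} gives, for $0\le j<\ell$,
\begin{equation}\label{E:small j}
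\ord r_j\ge\min(\alpha,q^\ell)\quad\text{if }D>0,\qquad\ord r_j\ge q^\ell\quad\text{if }D=0.
\end{equation}

\emph{Step 3: we have $\alpha\le D$.} Suppose $\alpha>D$. Then \eqref{E:small j} gives $\ord r_j>q^j$ for $0\le j<\ell$. Reduce \eqref{E:Dlocal} modulo $\eps$. As a section of $\Omega\otimes\cL^{-1}(\infty)$, the form $\bar\nu$ has at most simple poles at the $\Xi^{(j)}$ with $0\le j<k$ and no other poles, and it vanishes at the $\Xi^{(j)}$ with $k\le j<0$. Its residues at the possible poles are zero, and $\res(\bar\nu)=0$ since $\alpha>0$. Thus $\bar\nu\in W'\otimes\Kb$. By \eqref{E:large j} it also vanishes at $\Xi^{(j)}$ for $\max(k,0)\le j<\ell$.

So $\bar\nu$ vanishes at $\Xi^{(k)},\dots,\Xi^{(\ell-1)}$, and by \eqref{E:RR} there are exactly $\dim W'$ of these points. Dividing by a rational section defined over $\F_q$ embeds $W'$ in $K$, and evaluation at these consecutive twists is then given by an invertible Moore matrix. Hence $\bar\nu=0$, a contradiction.

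\emph{Step 4: conclusion.} For $j\ge\ell$, \eqref{E:large j} and Step 3 give $\ord c_j\ge q^j-D\ge0$. Let $j<\ell$. If $D>0$, then \eqref{E:small j} gives $\ord c_j\ge0\ge q^j-D$. If $D=0$, then $\alpha=0$ and $\ord c_j\ge q^\ell>q^j$. This proves (1). Part (2) is \eqref{E:restheorem} for $a=\rho_\fa$.
\end{proof}

\begin{theorem}\label{T:interpolation}
Let $n\ge1$ and $b\in\Gamma(n)B$. Then $H_{n,b}\in N_n\otimes_BB'$, and for every $d\ge0$
\begin{equation}\label{E:congruence}
\kappa\big(P^*\tau^dH_{n,b}\big)\equiv\jmath\big(S_d(b,n)\big)\pmod{\eps^n}.
\end{equation}
\end{theorem}

\begin{proof}
We first show that $\fD_j\Theta_j$ consists of regular sections on $\Sigma$, where $\fD_j$ acts through $y_1$. As $\Sigma$ is normal, it is enough to check this at points of $\Sigma^\circ$ of codimension one. At a point which is not resonant, \eqref{E:Gj} shows that $\eta$ is a regular section of $\cG^{(j)}(\sum_{i<j}\bar y_1^{(i)})$. The divisor $\sum_{i<j}\bar y_1^{(i)}$ restricts on $\bar y_1^{(j)}$ to the divisor of the ideal $\fD_j$, as required.

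At a resonant point of codimension one, both $\bar y_1$ and $\bar y_2$ are generic. We may embed the residue field in $\Kb$ so that $y_2=\xi^{(k)}$ and $\bar y_1=\Xi$. Then $y_1=\xi^\sigma$ for some $\sigma$, and the point is the image of the closed point under $\iota_{\sigma,d}$, with $d=k+\gamma-1$. By Proposition \ref{P:key}(1) and \eqref{E:iotaP}, the pullback of $\Theta_j$ is regular; for $d<0$ we use here that $D=0$. Hence $\Theta_j$ has no pole at this point.

Now $\cH_n$ is an integral combination of monomials $\Theta_0\prod\Theta_j^{m_j}$ with $\sum m_jq^j=n-1$. By \eqref{E:gamma}, $(b\otimes1)\cH_n$ is regular, and so is its trace.

For the congruence, fix $\sigma$ and $d\ge0$, and keep the notation of Proposition \ref{P:key}. The polynomial
\[\Pi(Z)=\prod_{\fa\in I(\sigma,d)}\Big(1-\frac{Z}{\jmath(\psi(\fa))}\Big)\in O[Z]\]
has degree $D$, unit leading coefficient and distinct roots. Divide $1-\sum c_jZ^{q^j}$ by $\Pi$ term by term. The remainder has degree less than $D$ and vanishes at the roots of $\Pi$ by part (2), so it is zero. The term $c_jZ^{q^j}$ contributes to the quotient $\Upsilon$ only in degrees at most $q^j-D$. By part (1), therefore, $\Upsilon\in1+\eps Z\,O[[\eps Z]]$. Logarithmic differentiation gives
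\[\frac{c_0}{1-\sum_jc_jZ^{q^j}}=-\frac{\Pi'}{\Pi}-\frac{\Upsilon'}{\Upsilon},\qquad\frac{\Upsilon'}{\Upsilon}\in\eps\,O[[\eps Z]].\]
Comparing coefficients of $Z^{n-1}$, we get
\[\kappa(\iota_{\sigma,d}^*\cH_n)\equiv\sum_{\fa\in I(\sigma,d)}\jmath(\psi(\fa))^{-n}\pmod{\eps^n}.\]
Since $P^*\tau^dH_{n,b}=\sum_\sigma\jmath(\sigma b)\,\iota_{\sigma,d}^*\cH_n$, summing over $\sigma$ proves \eqref{E:congruence}.
\end{proof}

\begin{remark}
For $A=\F_q[\theta]$, the reduction of \eqref{E:congruence} modulo $\eps$ is the interpolation formula of \cite[\S3.7]{AT90}, and the generating series in Definition \ref{D:AT} is patterned on theirs. The higher Taylor coefficients in that case are related to the hyperderivative formulas of Papanikolas \cite{Pap}.
\end{remark}

\section{Mellin Formulas for Zeta and Multiple Zeta Values}\label{S:Formulas}

We now combine the two preceding sections. For a tuple $\fs=(s_1,\dots,s_r)$ of positive integers and $\bb=(b_1,\dots,b_r)\in B^r$, put
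\[\zeta_\rho(\bb,\fs;T)=\sum_{d_1>\dots>d_r\ge0}S_{d_1}(b_1,s_1)\cdots S_{d_r}(b_r,s_r)\,T^{d_1}.\]
Since $S_d(b,n)\to0$ as $d\to\infty$, this converges at $T=1$.

\begin{theorem}[Mellin Formula]\label{T:MZV}
Let $\fs$ have weight $w$, let $b_i\in\Gamma(s_i)B$, and put $\bH=(H_{s_1,b_1},\dots,H_{s_r,b_r})$. Then $M_\bH$ and the path $h_\bH$ are defined over $B'$, and
\[\cM_{h_\bH}\left(x^{w-1}\left(\frac{u}{\exp_\rho(u)}\right)^w\right)(T)=\zeta_\rho(\bb,\fs;T).\]
\end{theorem}

\begin{proof}
By Theorem \ref{T:interpolation} we may apply Proposition \ref{P:path} with $R=B'$. Pairing with $v(d)_r$ introduces poles of order at most $w$ at $\Xi,\dots,\Xi^{(d)}$ and no others. By Lemma \ref{L:omega}, the differential $\langle F_w,v(d)\rangle$ thus has at most a simple pole at $\Xi$ and is regular elsewhere. Its residue is $\Res_\Xi\langle x^{w-1},v(d)_r\rangle$. By the normalization of $x$, this is $\kappa(P^*v(d)_r)$ modulo $\eps$. Since $\kappa$ is multiplicative on tensor products, \eqref{E:congruence} shows that it equals the coefficient of $T^d$ in $\zeta_\rho(\bb,\fs;T)$. Now apply \eqref{E:residue}.
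\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The case $r=1$ of Theorem \ref{T:MZV}, with $H=H_{n,b}$, gives a path defined over $B'$. Since $B'\cap K^+=B$, it is defined over $B$ once we show
\[\Res_{\Xi^{(i)}}\langle m,\tau^dH\rangle\in K^+\qquad(m\in M_n,\ 0\le i\le d).\]
Both $\kappa$ and $\jmath$ are defined over $K^+[[\eps]]$. By the full congruence \eqref{E:congruence}, there is a rational section $H'$ of $N_n$ defined over $K^+$ such that $\tau^{d-i}H-H'$ lies in $J^nN_n=\Omega\otimes M_n^{-1}$ near $\Xi$. The bundles $M_n^{(i)}$ and $M_n$ agree near $\Xi^{(i)}$, so $\langle m,\tau^dH-\tau^iH'\rangle$ is regular there. The residue in question is therefore that of $\langle m,\tau^iH'\rangle$, which lies in $K^+$.

For uniqueness, recall that the paths in $E_n$ form its dual motive, which is an invertible $A\otimes\C_\infty$-module (\cite{Mau21}, \cite[Thm.~2.5.13]{HJ20}). By Proposition \ref{P:log}, those with $\widehat{F_n}\circ h=0$ form a submodule. If it were nonzero it would have finite codimension. Then for every path $h'$ there would be a nonzero $\beta\in\C_\infty[\tau]$ with $\widehat{F_n}\circ h'\circ\beta=0$. As $\C_\infty[[\tau]]$ is a domain, this would force $\widehat{F_n}=0$, contradicting $\lambda\ne0$.
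\end{proof}

\begin{remark}\label{R:classes}
The ideal $\Gamma(n)B$ contains a basis of $K^+/K$, so the functions $\sigma\mapsto\sigma(b)$ with $b\in\Gamma(n)B$ span all functions $G\to\C_\infty$. A linear combination of transforms of logarithmic integrands is again such a transform, on the product module. Hence we get a Mellin formula with arbitrary functions of the narrow ideal class in place of the $\sigma_\fa(b_i)$. The indicator function of the trivial class gives Thakur's multiple zeta values \cite{Tha04}
\[\zeta_A(\fs)=\sum_{\substack{a_i\in A,\ \sgn(a_i)=1\\ \deg a_1>\dots>\deg a_r}}\frac1{a_1^{s_1}\cdots a_r^{s_r}}.\]
\end{remark}

To pass from the path to its endpoint we need a convergence lemma. Fix an $\F_q[t]$-basis $(a_l)$ of $A$. For an entire function $f=\sum_{i,l}f_{il}t^ia_l$ put $\|f\|=\max|f_{il}|$.

\begin{lemma}\label{L:small}
Let $f$ be entire with $f^{(d)}(\Xi)\to0$ as $d\to\infty$. Then $\|f\|<1$, and $f^{(d)}\to0$ uniformly on bounded sets.
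\end{lemma}

\begin{proof}
The second claim follows from the first, because $|f_{il}|^{q^d}\le\|f\|^{q^d-1}|f_{il}|$. Suppose $\|f\|\ge1$. Write $f=c(f_0+f_1)$ with $|c|\ge1$, $0\ne f_0\in A\otimes\overline{\F}_q$ and $\|f_1\|<1$. Then $f_1^{(d)}(\Xi)\to0$, while $f_0^{(d)}(\Xi)$ is periodic in $d$ and never zero. So $f^{(d)}(\Xi)$ does not tend to $0$.
\end{proof}

\begin{corollary}\label{C:AT}
In the setting of Theorem \ref{T:MZV}, let $\bz=h_\bH(1)$ and let $\lambda$ be as in Proposition \ref{P:log}. There is $\bv\in\Lie E_\bH(\C_\infty)$ with
\[\Exp_{E_\bH}(\bv)=\bz,\qquad\lambda(\bv)=\zeta_\rho(\bb,\fs;1).\]
In particular, for $b\in\Gamma(n)B$ the value $\zeta_\rho(b,n;1)$ is a coordinate of a logarithm of a point of $E_n$ defined over $B$.
\end{corollary}

\begin{proof}
Write $E=E_\bH$. The linear form $\bv_d:m\mapsto\Res_\Xi\langle m,v(d)\rangle$ kills $\tau_\bH M_\bH$, so it is an element of $\Lie E$. Green's formula for the exponential \cite[Cor.~3.9]{Gre22}, applied to the underlying $t$-module, says that $m(\Exp_E\bv')=\sum_{i\ge0}\bv'(\tau_\bH^{-i}m)^{q^i}$ for all $\bv'\in\Lie E$. By \eqref{E:adjoint},
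\[\bv_d(\tau_\bH^{-i}m)^{q^i}=\Res_{\Xi^{(i)}}\langle m,v(d+i)\rangle.\]
Summing over $i$ and $d$ gives $\Exp_E\circ\sum_d\bv_d\tau^d=h_\bH$. It is thus enough to show $\bv_d\to0$. Then $\bv=\sum\bv_d$ has the required properties, by Proposition \ref{P:log} and Theorem \ref{T:MZV}.

By Lemma \ref{L:omega} we can write $H_{s_i,b_i}=f_i\,\bom^{s_i}$, where $f_i$ is an entire section of $\Lambda^{\otimes s_i}$. Identifying $\Lambda$ with an ideal of $A$, we regard $f_i$ as an entire function. We have $\tau^dH_{s_i,b_i}=f_i^{(d)}\bom^{s_i}$. So by \eqref{E:congruence}, $f_i^{(d)}(\Xi)$ is a constant multiple of $S_d(b_i,s_i)$, which tends to $0$. Lemma \ref{L:small} gives $f_i^{(d)}\to0$ uniformly near $\Xi$. The formula for $v(d)$ now shows that $\bv_d\to0$.
\end{proof}

\begin{example}[Tensor Powers of Carlitz]\label{Ex:Carlitz}
Let $A=\F_q[\theta]$ and $\rho=C$. We may take $u=\tilde\pi/(\theta-t)$ and $x=(t-\theta)/dt$. Trivializing $\Omega$ by $dt$, the section $F_n$ becomes the integrand in \eqref{E:Green}, and $\omega$ is the Anderson--Thakur function. An element of $N_n$ has the form $H=Q\,dt/(t-\theta)^n$ with $Q$ a polynomial in $t$, and
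\[\tau^dH=\frac{Q^{(d)}\,dt}{\big((t-\theta)\cdots(t-\theta^{q^d})\big)^n}.\]
Putting $L_d=(\theta-\theta^q)\cdots(\theta-\theta^{q^d})$, we get
\begin{equation}\label{E:Carlitz}
\cM_{h_H}(F_n)(T)=\sum_{d\ge0}\frac{Q^{(d)}(\theta)}{L_d^n}\,T^d.
\end{equation}
The usual coordinates on $C^{\otimes n}$ are $(t-\theta)^{l-1}\in M_n$ for $1\le l\le n$. Computing residues shows that $Q=\sum_lz_l(t-\theta)^{n-l}$ gives the straight path to $(z_1,\dots,z_n)^\top$. Replacing any $Q$ by $(t-\theta)^nQ^{(-1)}$ replaces $h_H$ by $h_H\circ\tau$, which has the same endpoint. So in general the endpoint is $\delta_1^N(Q)$, in the notation of \cite{Gre22}.

Here $\gamma=0$ and $\eta=dt$. In terms of the generator $dt/(t-\theta)$ of $N$, Definition \ref{D:AT} gives
\[\Theta_j=\prod_{i=0}^{j-1}\frac{t^{q^j}-\theta^{q^{i+1}}}{t^{q^j}-t^{q^i}}.\]
So when $b$ is the Carlitz gamma value, $Q$ is the Anderson--Thakur polynomial and the endpoint is their special point. Each $\Theta_j$ has degree $0$ in $t$, so $\deg_tQ\le\deg\Gamma(n)$. For $n\le q^2$ this is less than $n$, the path is straight, and we recover \eqref{E:Green}.
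\end{example}

\section{The Range of the Mellin Formula}\label{S:Range}

In this last section we show that paths cannot be avoided and that the exponents cannot be extended. We normalize $|\theta|=q$ in the first statement.

\begin{proposition}\label{P:straight}
Let $A=\F_q[\theta]$ and $n>q^5$. There is no $\bz\in\C_\infty^n$ for which the left side of \eqref{E:Green} converges and equals the right side.
\end{proposition}

\begin{proof}
The left side is \eqref{E:Carlitz} at $T=1$, for a polynomial $Q$ of degree less than $n$. Suppose it converges. The entire function $f=Q/((t-\theta)\omega)^n$ has $f^{(d)}(\theta)=(-\tilde\pi)^{-n}Q^{(d)}(\theta)/L_d^n$. By Lemma \ref{L:small} we get $\|Q\|<\|(t-\theta)\omega\|^n=q^{nq/(q-1)}$. Since $|L_d|=q^{(q^{d+1}-q)/(q-1)}$, each term of the series has absolute value less than $q^{n-1+nq/(q-1)}<q^{3n}$. On the other hand $|\zeta_A(n)|=1$, and
\[\deg\Gamma(n)=\sum_{l\ge1}q^l\Big\lfloor\frac{n-1}{q^l}\Big\rfloor\ge\sum_{l=1}^5(n-q^l)>5n-2q^5>3n.\qedhere\]
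\end{proof}

\begin{remark}
So for $n>q^5$, either the logarithm series diverges at the special point, or its sum differs from the vector of Anderson and Thakur by a nonzero period. The hypothesis of \cite[Cor.~5.11]{Gre22} must be read as excluding both cases. The path in Theorem \ref{T:main} selects the correct branch of the logarithm.
\end{remark}

\begin{lemma}\label{L:not entire}
Let $(E,\phi)$ be an abelian Anderson $A$-module over $\C_\infty$, $\lambda$ a linear form on $\Lie E$, and $h$ a path. If the $\F_q$-linear power series $f=\lambda\circ\Log_E\circ h$ is entire, then $f=0$.
\end{lemma}

\begin{proof}
Let $a=t^{p^k}$ with $p^k\ge\dim E$. Then $a$ acts on $\Lie E$ as a scalar, so $\lambda\circ\Log_E\circ\phi_a=a\,\lambda\circ\Log_E$. By Maurischat's theorem that abelian modules are $A$-finite \cite{Mau21}, the paths form a finitely generated $\C_\infty[a]$-module. Here $a$ acts by $\phi_a$ on the left and scalars act on the right. As this module is noetherian, for some $m\ge1$ there is a finite relation
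\[h\,\tau^m=\sum_{i<m}\sum_l\phi_a^l\,h\,\tau^i\,c_{il},\qquad c_{il}\in\C_\infty.\]
Hence $f(z^{q^m})=\sum_{i,l}a^lf((c_{il}z)^{q^i})$. Let $|f|_r$ be the maximum of $|f|$ on the disc of radius $r$. There is a constant $C_0$ with $|f|_{r^q}\le C_0|f|_{C_0r}$ for all $r\ge1$. But $f(0)=0$, so $|f|_r/r$ is nondecreasing, and $|f|_{r^q}\ge C_0^{-1}r^{q-1}|f|_{C_0r}$ for large $r$. These inequalities are compatible only if $f=0$.
\end{proof}

Recall from \cite[\S8.2]{Gos96} that $\fa\mapsto\langle\fa\rangle$ is the homomorphism from fractional ideals to the $1$-units of $\C_\infty$ with $\langle aA\rangle=\langle a\rangle=a\pi^{\deg a/d_\infty}$ for $\sgn(a)=1$.

\begin{proof}[Proof of Theorem \ref{T:range}]
Let $s=n$ be a positive integer, and choose $c$ with $c^{d_\infty}=\pi^n$. Then $c^{\deg\fa}\langle\fa\rangle^{-n}\psi(\fa)^n$ depends only on $\sigma_\fa$. So (1) follows from Theorem \ref{T:main}, Proposition \ref{P:log} and Remark \ref{R:classes}.

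Now suppose that $s$ is not a positive integer. Then infinitely many base $p$ digits of $-s$ are less than $p-1$. Write $\zeta_A(s;T)=\sum z_dT^d$. We estimate $z_d$ by the usual digit argument for power sums (see \cite[Ch.~5]{Tha04}). Fix an ideal $\fc$. The ideals of degree $d$ in its narrow class are the $a\fc$ with $a\in\fc^{-1}$, $\sgn(a)=1$ and $\deg a=d-\deg\fc$. For large $d$ the elements $\langle a\rangle-1$ form either the empty set or an affine space $V$ with $p^m=q^{d-\gamma}$ elements, each of absolute value at most $|\pi|$. This class contributes to $z_d$ the sum
\[\langle\fc\rangle^{-s}\sum_{l\ge0}\binom{-s}{l}\sum_{\beta\in V}\beta^l.\]
In affine coordinates on $V$ over $\F_p$, the function $\beta^l$ is a polynomial of degree at most the base $p$ digit sum of $l$. So the inner sum vanishes unless that digit sum is at least $m(p-1)$. By Lucas's theorem, the binomial coefficient vanishes unless each digit of $l$ is at most the corresponding digit of $-s$.

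Fix $k\ge1$. For large $m$, the first $m+k$ digits of $-s$ add up to less than $m(p-1)$, so only $l\ge p^{m+k}$ contribute. Summing over the finitely many classes, we get
\[|z_d|\le|\pi|^{p^kq^{d-\gamma}}\qquad\text{for all large }d.\]
As $k$ is arbitrary, $|z_d|^{1/q^d}\to0$. Thus $\sum_dz_dc^d\tau^d$ is entire for every $c$, and it is nonzero because $z_0=1$. By Lemma \ref{L:not entire} it is not of the form $\lambda\circ\Log_E\circ h$, so (1) fails.
\end{proof}

Two refinements are not settled by our arguments. The congruence \eqref{E:congruence} is precise enough to descend from $B'$ to $B$ in depth one, but a product of several sections is controlled only to the precision of its factors. Also, \eqref{E:gamma} takes no account of cancellation among the monomials of $\cH_n$.

\begin{question}
For $\gamma\ge2$ and depth at least two, is there a model of $E_\bH$ over $B$ for which $h_\bH$ is defined over $B$?
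\end{question}

\begin{question}
For which $n$ is $\Gamma(n)B$ the whole set of $b\in B$ such that $H_{n,b}$ is regular?
\end{question}

\begin{thebibliography}{ANT17b}

\bibitem[And86]{And86} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[And94]{And94} G.~W. Anderson, \emph{Rank one elliptic $A$-modules and $A$-harmonic series}, Duke Math. J. \textbf{73} (1994), 491--542.

\bibitem[And96]{And96} G.~W. Anderson, \emph{Log-algebraicity of twisted $A$-harmonic series and special values of $L$-series in characteristic $p$}, J. Number Theory \textbf{60} (1996), 165--209.

\bibitem[And07]{And07} G.~W. Anderson, \emph{Interpolation of hypergeometric ratios in a global field of positive characteristic}, Ann. Inst. Fourier \textbf{57} (2007); arXiv:math/0606653.

\bibitem[AT90]{AT90} G.~W. Anderson and D.~S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

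\bibitem[AT09]{AT09} G.~W. Anderson and D.~S. Thakur, \emph{Multizeta values for $\F_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. (2009), 2038--2055.

\bibitem[ANT17a]{ANT17a} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{Stark units in positive characteristic}, Proc. Lond. Math. Soc. \textbf{115} (2017).

\bibitem[ANT17b]{ANT17b} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{Special functions and twisted $L$-series}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017); arXiv:1609.04792.

\bibitem[ANT20]{ANT20} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{On special $L$-values of $t$-modules}, Adv. Math. \textbf{372} (2020).

\bibitem[ANT22]{ANT22} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{A class formula for admissible Anderson modules}, Invent. Math. \textbf{229} (2022), 563--606.

\bibitem[BS97]{BS97} A. Blum and U. Stuhler, \emph{Drinfeld modules and elliptic sheaves}, in Vector Bundles on Curves: New Directions, Lecture Notes in Math. 1649, Springer, 1997.

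\bibitem[CM21]{CM21} C.-Y. Chang and Y. Mishiba, \emph{On a conjecture of Furusho over function fields}, Invent. Math. \textbf{223} (2021), 49--102.

\bibitem[Dri77]{Dri77} V.~G. Drinfeld, \emph{Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl. \textbf{11} (1977), 9--12.

\bibitem[GM21]{GM21} Q. Gazda and A. Maurischat, \emph{Special functions and Gauss--Thakur sums in higher rank and dimension}, arXiv:1903.07302.

\bibitem[GG24]{GG24} O. Gezmi\c{s} and N. Green, \emph{Mellin transform formulas for Drinfeld modules}, arXiv:2405.02915.

\bibitem[GG26a]{GG26a} O. Gezmi\c{s} and N. Green, \emph{Mellin transform formulas for Anderson modules and hints of modularity}, arXiv:2608.03326.

\bibitem[GG26b]{GG26b} O. Gezmi\c{s} and N. Green, \emph{Mellin transform formulas for special values of Goss $L$-functions}, arXiv:2611.09821.

\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, Berlin, 1996.

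\bibitem[Gre19]{Gre19} N. Green, \emph{Special zeta values using tensor powers of Drinfeld modules}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[Gre22]{Gre22} N. Green, \emph{A motivic pairing and the Mellin transform in function fields}, arXiv:2205.06120.

\bibitem[GND]{GND} N. Green and T. Ngo Dac, \emph{On log-algebraic identities for Anderson $t$-modules and characteristic $p$ multiple zeta values}, arXiv:2007.11060.

\bibitem[HJ20]{HJ20} U. Hartl and A.-K. Juschka, \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in $t$-Motives: Hodge Structures, Transcendence and Other Motivic Aspects, EMS, 2020.

\bibitem[Hay92]{Hay92} D.~R. Hayes, \emph{A brief introduction to Drinfeld modules}, in The Arithmetic of Function Fields, de Gruyter, 1992, 1--32.

\bibitem[HYY26]{HYY26} C. Hu, S.~S.-T. Yau and L. Yu, \emph{Pellarin's identity, Carlitz period, and Anderson generating functions over arbitrary curves}, arXiv:2610.03134.

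\bibitem[Mau21]{Mau21} A. Maurischat, \emph{Abelian equals $A$-finite for Anderson $A$-modules}, Ann. Inst. Fourier, doi:10.5802/aif.3754.

\bibitem[Pap]{Pap} M.~A. Papanikolas, \emph{Log-algebraicity on tensor powers of the Carlitz module and special values of Goss $L$-functions}, manuscript.

\bibitem[Tha93]{Tha93} D.~S. Thakur, \emph{Shtukas and Jacobi sums}, Invent. Math. \textbf{111} (1993), 557--570.

\bibitem[Tha04]{Tha04} D.~S. Thakur, \emph{Function Field Arithmetic}, World Scientific, 2004.

\end{thebibliography}

\end{document}
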